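\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\En}{\mathcal{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title{Expander Decompositions with Nearly Logarithmic Mixing Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every bounded degree graph splits, after deleting a small fraction of its edges, into induced subgraphs with mixing time $\log n\,(\log\log n)^{O(1)}$, and that $\log n\log\log n$ is necessary. For arbitrary degrees the same holds with slightly overlapping subgraphs. For arbitrary weighted graphs we obtain a weak spectral decomposition with the optimal constant $\log n/\eps^2$. The main construction replaces sparse cuts by equilibrium potentials and relies on Hardy-type inequalities.
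\end{abstract}

\section{Introduction}
Let $G=(V,E,\mu,\kappa)$ be a graph on at most $n$ vertices, with masses $\mu$ on the vertices and conductances $\kappa$ on the edges. Let $L$ be its Laplacian, $M$ its mass matrix, and $\lambda_2$ the second eigenvalue of $Lx=\lambda Mx$. If no vertex has weighted degree larger than its mass, Cheeger's inequality relates $\lambda_2$ to the isoperimetric constant $\Phi$ by
\begin{align*}
\frac{\lambda_2}{2}\le\Phi\le\sqrt{2\lambda_2}.
\end{align*}
Miller, Walkington and Wang \cite{MWW} showed that the quadratic gap disappears when cuts are replaced by effective resistances between sets. One may then ask whether the theorems that are proved through Cheeger's inequality really need to pay for this gap.

We study this question for expander decomposition. By cutting along sparse cuts recursively, one can delete an $\eps$ fraction of the edges of any graph so that every remaining component has $\Phi=\Omega(\eps/\log n)$. The hypercube shows that this is optimal. For fixed $\eps$, the resulting guarantees are $\lambda_2=\Omega(1/\log^2n)$ and mixing time $O(\log^3n)$. Keeping track of the expansion of small sets, as in \cite{LK}, brings the latter to $O(\log^2n)$. The hypercube, however, mixes in time $\Theta(\log n\log\log n)$.

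We show that the hypercube is essentially the worst case for mixing as well. Throughout, mixing time means uniform mixing time in continuous time, and $C$ is an absolute constant. We prove the following theorems.

\begin{theorem*}
Fix $\eps>0$ and $\Delta$. Every unweighted graph of maximum degree at most $\Delta$ has a vertex partition, with at most $\eps|V|$ edges between parts, in which every part induces a subgraph with mixing time
\begin{align*}
O\left(\log n\,(\log\log n)^{C}\right).
\end{align*}
The inverse log-Sobolev constants of these subgraphs obey the same bound.
\end{theorem*}

\begin{theorem*}
Fix $\eps>0$. The edges of every simple graph can be partitioned into subgraphs on which simple random walk has mixing time $O(\log n\,(\log\log n)^C)$. Moreover, each vertex can be assigned a home subgraph so that all but $\eps|E|$ edges belong to the home of both their endpoints.
\end{theorem*}

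\begin{theorem*}
Let $G$ be a weighted graph whose degrees are at most its masses, and let $\eps>0$. There is a partition $V_1,\dots,V_k$ of $V$, cutting edges of total conductance at most $\eps\mu(V)$, such that for all $f\in\RR^V$,
\begin{align*}
\sum_i\min_{c\in\RR}\sum_{v\in V_i}\mu_v(f_v-c)^2\le\frac{C\log n}{\eps^2}\,f^\top Lf.
\end{align*}
\end{theorem*}

The first theorem is optimal up to the exponent of $\log\log n$, which must be at least $1$. The third is optimal in both $n$ and $\eps$. It is a weak decomposition, in the sense that its right side includes the edges between parts. We do not know whether the first theorem holds with vertex-disjoint induced subgraphs when degrees are unbounded. Our results concern existence, and we make no claims about running time.

The saving comes from splitting the graph softly. Given a function with Rayleigh quotient $\lambda$, a cut costs up to $\sqrt\lambda$ per unit of mass, while a partition of unity costs only $O(\lambda)$. We perform all $\log n$ levels of the recursion with partitions of unity and return to a set of vertices only once. Most of the work lies in that last step, since the level sets of a well connected weight function need not be well connected.

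\subsection{Related work}
Expander decompositions were developed in \cite{KVV,ST,Trevisan}, among other places. The optimality of the bound on $\Phi$ is discussed in \cite{AALO} and is established in a strong form in \cite{MS}. Recently, Bansal, Jambulapati and Saranurak \cite{BJS} and Anand \cite{Anand} gave polynomial time decompositions into flow expanders with overhead $\log^{1+o(1)}n$ and $O(\log n\log\log n)$ respectively. Those results avoid the flow--cut gap, but they control congestion rather than eigenvalues. Alev, Anari, Lau and Oveis Gharan \cite{AALO} decompose graphs into pieces of small resistance diameter. We know of no published bound below order $\log^2n$ for the quantities in our three theorems.

The capacitary estimate that we take from \cite{MWW} goes back, in the continuous setting, to Maz'ya \cite{Mazya}; see also Schild \cite{Schild}. We borrow several other ideas. The energy of a partition of unity is computed by the IMS localization formula \cite{Simon}. Adding squared errors and rounding only once is the principle behind \cite{Raz,BHHRRS,AK}. The schedule in Section \ref{sec:soft} is the binary counter of \cite{BS}. Bounding heat kernel gradients by entropy follows \cite{BDKY}, and trimming by a minimum cut follows \cite{SW}.

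\subsection{Applications}
Expander decompositions reduce problems on general graphs to problems on well connected ones, and the cost of the reduction is often a spectral quantity. It is $1/\lambda_2$ in sparsification \cite{ST}, and it is the mixing time in distributed routing \cite{GKS}. Our results describe how small these quantities can be made. The inequality in the third theorem is the weak approximation property that governs two-level aggregation multigrid \cite{NN}. Applied to an equilibrium potential, it gives
\begin{align*}
\frac{\mu(A)^{-1}+\mu(B)^{-1}}{R(A,B)}\ge\frac{\eps^2}{C\log n}
\end{align*}
for disjoint nonempty sets $A,B$ in the same part, where $R$ is effective resistance in $G$. This is the ratio that defines the Neumann content in \cite{MWW}.

\subsection{Roadmap}
Section \ref{sec:prelim} fixes notation and collects standard tools, and Section \ref{sec:hardy} contains the Hardy inequalities. Section \ref{sec:soft} constructs a cluster with a soft boundary. Section \ref{sec:bounded} turns it into an induced subgraph and proves the first theorem. Section \ref{sec:general} proves the other two, and Section \ref{sec:lower} gives the lower bounds.

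\section{Preliminaries}\label{sec:prelim}
\subsection{Vertex and edge weighted graphs}
Graphs are finite and may be disconnected. Masses are positive. Unless stated otherwise, an unweighted graph has unit masses and conductances. Induced subgraphs inherit both kinds of weights. Write $d_v=\sum_u\kappa_{uv}$ and
\begin{align*}
\En(f)=\sum_{uv\in E}\kappa_{uv}(f_u-f_v)^2,\qquad
\|f\|^2=\sum_v\mu_vf_v^2,\qquad
\Var_S(f)=\min_c\sum_{v\in S}\mu_v(f_v-c)^2.
\end{align*}
We put $\Var=\Var_V$ and write $\En_S$ for the energy in $G[S]$. The edges leaving $S$ form $\partial S$, and $h(S)=\kappa(\partial S)/\mu(S)$. The isoperimetric constant $\Phi$ is the minimum of $h(S)$ over $0<\mu(S)\le\mu(V)/2$. A minimum over an empty range is $\infty$.

\subsection{Dirichlet eigenvalues and the logarithmic gap}
For nonempty $U\subseteq V$, let $\lambda(U)$ be the minimum of $\En(f)/\|f\|^2$ over nonzero $f$ supported on $U$.

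\begin{definition}
The \textbf{logarithmic gap} of $G$ is
\begin{align*}
\Lambda(G)=\min\left\{\frac{\lambda(U)}{\log(\mu(V)/\mu(U))}\;\middle|\;0<\mu(U)\le\frac{\mu(V)}2\right\}.
\end{align*}
\end{definition}

\begin{fact}\label{fact:basic}
The following are standard.
\begin{enumerate}[label=(\roman*)]
\item (Cheeger) If $d_v\le D\mu_v$ for all $v$, and $h(X)\ge\zeta$ for all nonempty $X\subseteq U$, then $\lambda(U)\ge\zeta^2/(2D)$.
\item (Splitting at a median) If $\lambda(U)\ge\lambda$ whenever $\mu(U)\le\mu(V)/2$, then $\En(f)\ge\lambda\Var(f)$ for all $f$. In particular, $\lambda_2\ge\Lambda\log2$.
\item If $\mu(\supp f)\le\mu(V)/2$, then $\|f\|^2\le2\Var(f)$.
\end{enumerate}
\end{fact}

Let $p_t=e^{-tM^{-1}L}$, let $\pi=\mu/\mu(V)$, and let $\pi_*=\min_v\pi_v$. The \textbf{mixing time} $\tau$ is the least $t$ such that $|p_t(u,v)/\pi_v-1|\le1/2$ for all $u,v$. Goel, Montenegro and Tetali \cite{GMT} proved that $\tau\le\int_{4\pi_*}^8 2\,dx/(x\Gamma(x))$. Here the spectral profile $\Gamma(x)$ is at least $\lambda_2$ and at least $\min_{\pi(U)\le x}\lambda(U)$. Hence
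\begin{align}\label{eq:mix}
\tau=O\left(\frac{\log\log(4/\pi_*)}{\Lambda}\right).
\end{align}
Moreover, $\Lambda$ is within absolute constant factors of the log-Sobolev constant \cite{HP}. It therefore suffices to bound $\Lambda$.

\subsection{The classical decomposition step}
We use the following form of the usual argument.

\begin{lemma}\label{lem:classical}
Let $S\neq\emptyset$, $\zeta>0$ and $k\ge1$. There is a nonempty $T\subseteq S$ with $h(T)\le h(S)+k\zeta$ such that either $\mu(T)<2^{1-k}\mu(S)$ or $\Phi(G[T])\ge\zeta/2$.
\end{lemma}
\begin{proof}
Let $T$ minimize $h(T)+\zeta\max\{\log_2(\mu(T)/\mu(S)),-k\}$ among nonempty subsets of $S$. Comparing with $S$ bounds $h(T)$. Suppose $\mu(T)\ge2^{1-k}\mu(S)$, and let $U\subset T$ have $0<\mu(U)\le\mu(T)/2$. Then $h(U)\ge h(T)+\zeta$ and $h(T\setminus U)\ge h(T)$, so
\[
2\kappa(U,T\setminus U)=\kappa(\partial U)+\kappa(\partial(T\setminus U))-\kappa(\partial T)\ge\zeta\mu(U).\qedhere
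\]
\end{proof}

\subsection{Sparsifiers of bounded out-degree}
Building on \cite{MSS}, Kyng, Luh and Song \cite{KLS} proved the following. If the $\xi_e$ are independent finitely supported real random variables and the $z_e$ are vectors, then some outcome satisfies
\begin{align}\label{eq:KLS}
\Big\|\sum_e(\xi_e-\mathbb E\xi_e)z_ez_e^\top\Big\|\le4\Big\|\sum_e\Var[\xi_e]\,|z_e|^2z_ez_e^\top\Big\|^{1/2}.
\end{align}

\begin{lemma}\label{lem:sparse}
Every edge weighted graph $H$ has a reweighted subgraph $H'$ with $\frac12L_H\preceq L_{H'}\preceq\frac32L_H$ whose edges can be oriented with all out-degrees at most $1000$.
\end{lemma}
\begin{proof}
We may assume that $H$ is connected. Let $\chi_e$ be the signed incidence vector of $e$. Then $p_e=\kappa_e\chi_e^\top L_H^+\chi_e$ is the probability that $e$ lies in the weighted random spanning tree. Direct this tree towards a fixed root, and give each edge of $H$ its more likely direction. The $p_e$ then sum to at most $2$ over the edges leaving any vertex.

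Let $z_e=(\sqrt{\kappa_e}L_H^{+/2}\chi_e,\ \sqrt{p_e}\,1_{\mathrm{tail}(e)})$, so that $|z_e|^2=2p_e$. The two diagonal blocks of the positive semidefinite matrix $\sum z_ez_e^\top$ have norms at most $1$ and $2$, so its norm is at most $3$. Let $\xi_e$ equal $1/q_e$ with probability $q_e=\min(1,400p_e)$, and $0$ otherwise. The right side of \eqref{eq:KLS} is at most $4\sqrt{3/200}<1/2$. Give $e$ the conductance $\xi_e\kappa_e$. The first block yields the spectral bounds. The second shows that $\sum\xi_ep_e\le5/2$ over the edges leaving any vertex, and each retained edge contributes at least $1/400$ to this sum.
\end{proof}

\subsection{Miscellaneous notation}
Logarithms are natural unless a base is shown, $n\ge16$, and $\ell=\log\log n$. In Sections \ref{sec:soft} and \ref{sec:bounded}, the parameters $\eps\in(0,1)$ and $\Delta$ are fixed, implied constants may depend on them, and $n$ is sufficiently large. We write $a\lesssim b$ if $a\le O(\ell^C)\,b$ for an absolute constant $C$.

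\section{Weighted Hardy inequalities}\label{sec:hardy}
Our first tool is the Hardy--Muckenhoupt bound.

\begin{theorem}[\cite{MWW}]\label{thm:MWW}
Let $U$ be a proper nonempty subset of $V$. There are a nonempty $A\subseteq U$ and a function $x:V\to[0,1]$, equal to $1$ on $A$ and to $0$ outside $U$, with $\En(x)\le4\lambda(U)\mu(A)$.
\end{theorem}
This is proved in \cite{MWW} for connected graphs. In general, either $U$ contains a component, which can serve as $A$, or contracting $V\setminus U$ makes the graph connected.

Our second tool is the ground state transform. Let $G$ be unweighted and let $\psi\ge0$. Let $G_\psi$ be the graph on $\supp\psi$ with masses $\psi_v^2$ and with conductance $\psi_u\psi_v$ on each edge $uv$. Denote its energy by $\En_\psi$. Expanding edge by edge gives
\begin{align}\label{eq:ground}
\En(\psi f)=\En_\psi(f)+\sum_vf_v^2\,\psi_v(L\psi)_v.
\end{align}
In particular, if $\sum_if_i^2=1$ on $\supp\psi$, then
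\begin{align}\label{eq:IMS}
\sum_i\En(\psi f_i)=\En(\psi)+\sum_i\En_\psi(f_i).
\end{align}

Our third tool compares a weight with its smoothing by a resolvent.

\begin{lemma}\label{lem:hardy}
Let $G$ be a weighted graph, let $0<\delta\le1$ and $\beta>0$, and let $a:V\to[\delta,2]$. Put $w=\log(3/\delta)$, and let $g$ solve $(L+\beta M)g=\beta Ma$. Then $\delta\le g\le2$ and $\sum\mu_vg_v=\sum\mu_va_v$. For any $f$, the quantities
\begin{align*}
X=\sum_v\mu_va_vf_v^2,\qquad Y=\sum_v\mu_vg_vf_v^2,\qquad D=\sum_{uv\in E}\kappa_{uv}(g_u+g_v)(f_u-f_v)^2
\end{align*}
satisfy
\begin{align*}
X\le2Y+\frac{8wD}{\beta},\qquad Y\le2X+\frac{4wD}{\beta},\qquad\En(\sqrt g\,f)\le10w^2D+2\beta wY.
\end{align*}
\end{lemma}
\begin{proof}
The bounds on $g$ follow from the maximum principle, and the identity follows by summing the equation. On an edge $uv$ write $\nabla f=f_u-f_v$, and let
\begin{align*}
Z=\sum_{uv\in E}\kappa_{uv}\,(\nabla g)(\nabla\log g)(f_u^2+f_v^2).
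\end{align*}
Since $(\nabla g)^2/(g_u+g_v)\le\frac12(\nabla g)(\nabla\log g)$, Cauchy--Schwarz gives $\sum\kappa|\nabla g||\nabla(f^2)|\le\sqrt{DZ}$. Testing the equation $Lg=\beta M(a-g)$ against $f^2$ therefore shows that $\beta|X-Y|\le\sqrt{DZ}$.

Next, test the equation against $f^2\log(g/\delta)$. As $0\le\log(g/\delta)\le w$, the product rule gives $Z/2-w\sqrt{DZ}\le\beta wX$. Using $w\sqrt{DZ}\le Z/4+w^2D$, we get $Z\le4\beta wX+4w^2D$. Thus
\begin{align*}
\beta|X-Y|\le2\sqrt{\beta wXD}+2wD\le\beta X/2+4wD,
\end{align*}
which proves the first two inequalities. Finally, $(\nabla\sqrt g)^2\le\frac14(\nabla g)(\nabla\log g)$, so the product rule gives
\[
\En(\sqrt g\,f)\le D+Z/4\le(1+w^2)D+\beta wX\le10w^2D+2\beta wY.\qedhere
\]
\end{proof}

\section{The decomposition problem with soft boundaries}\label{sec:soft}
In this section $G$ is unweighted, with at most $n$ vertices and maximum degree at most $\Delta$. Let $c_0>0$ be a small constant depending on $\eps$ and $\Delta$, to be fixed in Lemma \ref{lem:core}. Put
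\begin{align*}
\eta=\frac{c_0}{\ell},\qquad\alpha=\frac{\eta}{100\log n},\qquad\sigma=\frac1{\log^2n}.
\end{align*}
The \textbf{range} of a nonnegative function is the ratio of its largest value to its smallest nonzero value.

\begin{theorem}\label{thm:soft}
There is a function $\psi\ge0$ with $\max\psi=1$ such that
\begin{enumerate}[label=(\roman*)]
\item $\psi$ has range $e^{O(\ell^2)}$,
\item $L\psi\le\eta\psi$ at every vertex,
\item $\sum_{v:\,\psi_v>1/2}\psi_v^2\ge\sigma\|\psi\|^2$,
\item $\Lambda(G_\psi)\ge\alpha$.
\end{enumerate}
\end{theorem}

Property (iv) is the one we want. The other three will allow us to pass from $\psi$ to a set.

\subsection{Rounds and flattening}
A \textbf{round} takes a nonzero input $\psi\ge0$, sets $\varphi=\psi$, and repeats the following. First it performs (a). If now $\varphi=0$, the round ends. Otherwise it performs the first of (b), (c), (d) that applies. If none applies, the round \textbf{succeeds}.
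\begin{enumerate}[label=(\alph*)]
\item Replace $\varphi$ by a minimizer of $\En(\varphi')-\eta\|\varphi'\|^2$ over $0\le\varphi'\le\varphi$.
\item If $0<\varphi_v<\sigma\psi_v$ for some $v$, set $\varphi_v=0$.
\item If the set $\{\varphi>\frac12\max\varphi\}$ carries less than a $\sigma$ fraction of the mass of $G_\varphi$, replace $\varphi$ by $\min(\varphi,\frac12\max\varphi)$.
\item If a set $U$ carries a fraction $p\le1/2$ of the mass of $G_\varphi$ and has $\lambda(U)<\alpha\log(1/p)$ in $G_\varphi$, take $x$ from Theorem \ref{thm:MWW} applied to $G_\varphi$. \textbf{Emit} the function $\varphi\sin(\pi x/2)$, and replace $\varphi$ by $\varphi\cos(\pi x/2)$.
\end{enumerate}
Steps (b) and (d) shrink the support. Step (c) halves the maximum and occurs only when $\varphi\ge\sigma\psi$ on $\supp\varphi$. So every round is finite, and if $\psi$ has range $e^{O(\ell^2)}$ then (c) occurs $O(\ell^2)$ times. If a round with such an input succeeds, then $\varphi/\max\varphi$ satisfies Theorem \ref{thm:soft}. Indeed, (ii) follows from optimality in (a) on the support, and is trivial off the support. The other three properties hold because (b), (c) and (d) do not apply.

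We must keep the ranges of the inputs small over about $\log n$ consecutive rounds. Let $J=\lceil\log_2(4\log_2n)\rceil$ and $s=5\sqrt{\Delta(J+1)/\eta}$. Both are $O(\ell)$. For $i\in\mathbb Z$, let $\chi_i(y)=\cos(\frac\pi2(y/s-i))$ if $|y/s-i|\le1$, and let $\chi_i(y)=0$ otherwise. Then
\begin{align*}
\sum_i\chi_i^2=1,\qquad\sum_i(\chi_i(y)-\chi_i(y'))^2\le\left(\frac{\pi}{2s}\right)^2(y-y')^2.
\end{align*}
To \textbf{flatten} a function $\varphi\le\psi$ relative to $\psi$ is to replace it by the nonzero functions among the $\varphi\,\chi_i(\log(\varphi/\psi))$. The ratio of each of these to $\psi$ has range at most $e^{2s}$.

We define procedures $P_j$ recursively. The procedure $P_0(\psi)$ runs a round on $\psi$ and outputs the emitted functions, flattened relative to $\psi$. For $j\ge1$, the procedure $P_j(\psi)$ runs $P_{j-1}(\psi)$, then runs $P_{j-1}$ on each output, and outputs all the results, flattened relative to $\psi$. By induction, every round inside $P_j(\psi)$ has an input whose ratio to $\psi$ has range at most $e^{2sj}$. Hence every round inside $P_J(1)$ has an input of range $e^{O(\ell^2)}$.

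\subsection{Bounding the energy}
\begin{proof}[Proof of Theorem \ref{thm:soft}]
Run $P_J(1)$ and suppose that no round succeeds. The rounds fall into $2^J$ generations, and each generation works on what the previous one emitted. At any moment we hold a finite family of functions. Over this family we sum the mass $\|\varphi\|^2$, the energy $\En(\varphi)$, and the two quantities
\begin{align*}
Q(\varphi)=2\sum_{uv\in E}\varphi_u\varphi_v,\qquad H(\varphi)=\min_q\sum_v\varphi_v^2\log\frac1{q_v}.
\end{align*}
Here $q$ ranges over probability vectors, and the minimum is attained at $q=\varphi^2/\|\varphi\|^2$. Initially the mass is $|V|$, the energy is $0$, $Q\le\Delta|V|$, and $H\le|V|\log n$. Every operation replaces some $\varphi$ by functions $\varphi_i$ with $\sum\varphi_i^2\le\varphi^2$. So the mass, $Q$ and $H$ never increase.

\emph{Step (d).} Suppose that the emitted function has mass $m$. It is supported on $U$, and the optimal $q$ for $\varphi$, divided by $p$, is a probability vector on $U$. Hence $H$ drops by at least $m\log(1/p)$. By \eqref{eq:IMS}, the energy rises by at most $\frac{\pi^2}4\En_\varphi(x)\le\pi^2\alpha m\log(1/p)$. All these steps together therefore add energy at most $\pi^2\alpha|V|\log n\le\eta|V|/10$. Since $p\le1/2$, they emit total mass at most $|V|\log_2n$. So some generation emits mass at most $|V|/4$, and the final mass is at most $|V|/4$.

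\emph{Flattening.} Suppose that a call with input $\psi$ flattens the functions $\psi g_i$, where $\sum g_i^2\le1$. We use \eqref{eq:IMS} and the inequality $\sqrt{ab}\,|\log a-\log b|\le|a-b|$. The energy rises by at most
\begin{align*}
\left(\frac{\pi}{2s}\right)^2\sum_i\En_\psi(g_i)\le\left(\frac{\pi}{2s}\right)^2\Big(Q(\psi)-\sum_iQ(\psi g_i)\Big).
\end{align*}
For fixed $j$, distinct calls to $P_j$ consist of distinct operations, so their drops in $Q$ sum to at most $\Delta|V|$. Flattening thus adds energy at most $(J+1)(\pi/2s)^2\Delta|V|\le\eta|V|/10$.

\emph{Steps (b) and (c).} In a round with input $\psi$, zeroing $v$ adds energy at most $2\sigma\psi_v\sum_{u\sim v}\psi_u$, and this happens at most once for each $v$. Step (c) adds no energy. So in this round the two steps add energy at most $2\sigma\Delta\|\psi\|^2$ and lose mass $O(\sigma\ell^2)\|\psi\|^2$. Over the $O(\log n)$ generations, they add energy at most $\eta|V|/10$ and lose mass at most $|V|/10$.

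\emph{Step (a).} If this step loses mass $m$, it lowers the energy by at least $\eta m$. The energy is never negative, and the other operations add at most $3\eta|V|/10$. So these steps lose mass at most $3|V|/10$ in total.

The final mass is therefore at least $6|V|/10$, a contradiction.
\end{proof}

\section{The decomposition problem on bounded degree graphs}\label{sec:bounded}
We keep the assumptions and parameters of Section \ref{sec:soft}. It is enough to find one cluster.

\begin{theorem}\label{thm:one}
There is a nonempty $T\subseteq V$ with $h(T)\le\eps$ and $\Lambda(G[T])^{-1}\lesssim\log n$.
\end{theorem}

Let $N=\exp((\log n)^{1/3})$. Suppose first that some nonempty set of at most $N$ vertices has $h\le\eps/2$. Apply Lemma \ref{lem:classical} to it, with $k=\lceil\log_2N\rceil+1$ and $\zeta=\eps/(2k)$. The first alternative is impossible, so $h(T)\le\eps$ and $\Phi(G[T])\ge\zeta/2$. Then $\Lambda(G[T])\ge\zeta^2/(8\Delta\log N)=\Omega(1/\log n)$, and we are done. From now on we may assume, with $\theta=\eps^2/(8\Delta)$, that
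\begin{align}\label{eq:small}
h(U)>\eps/2\quad\text{and}\quad\lambda(U)\ge\theta\qquad\text{whenever }0<|U|\le N.
\end{align}

Take $\psi$ from Theorem \ref{thm:soft} and let $S=\supp\psi$. The set $T$ will consist of a core $A$, which has small boundary, together with a sparse network of paths, which supplies the connectivity.

\subsection{The core}
\begin{lemma}\label{lem:core}
There is a set $A\subseteq\{\psi>1/4\}$ with $h(A)\le\eps/2$ and $\frac\sigma2\|\psi\|^2\le|A|\le16\|\psi\|^2$, such that every component of $G[A]$ has more than $N$ vertices.
\end{lemma}
\begin{proof}
Let $A_t=\{\psi>t\}$. By property (iii), $\sigma\|\psi\|^2\le|A_{1/2}|\le|A_{1/4}|\le16\|\psi\|^2$. By property (ii), the drops of $\psi$ across the edges of $\partial A_t$ sum to $\sum_{v\in A_t}(L\psi)_v\le\eta|A_t|$. If $h(A_t)>\eps/4$, then at least $\eps|A_t|/8$ of these drops are less than $8\eta/\eps$, and so
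\begin{align*}
|A_{t-8\eta/\eps}|\ge\left(1+\frac{\eps}{8\Delta}\right)|A_t|.
\end{align*}
If this held for all $t\in[1/4,1/2]$, we could iterate it $\lfloor\eps\ell/(32c_0)\rfloor$ times. We fix $c_0$ so small that the result contradicts $|A_{1/4}|\le16e^{2\ell}|A_{1/2}|$. Hence $h(A_t)\le\eps/4$ for some $t\in[1/4,1/2]$. By \eqref{eq:small}, the components of $G[A_t]$ with at most $N$ vertices cover at most half of $A_t$. Deleting them gives $A$.
\end{proof}

\subsection{Reweighting around the core}
The mass of $G_\psi$ may exceed $|A|$ by a power of $\log n$, which is too much to imitate with few paths. We reduce the mass using Lemma \ref{lem:hardy}.

\begin{lemma}\label{lem:halo}
There are masses $\omega$ and conductances $c$ on $G[S]$, with norm $\|\cdot\|_*$, variance $\Var_*$ and energy $\En_*$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item $e^{-O(\ell^2)}\le\omega_v\le O(\ell)$ and $\sum_uc_{uv}\le3\omega_v$ for all $v\in S$. Also $\omega\ge1/16$ on $A$, and $\omega(S)=O(\ell|A|)$.
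\item $\Var_*(f)\lesssim\log n\cdot\En_*(f)$ for all $f$.
\item $\|f\|_*^2\lesssim\frac{\log n}{k}\,\En_*(f)$ whenever $6\le k\le\log n$ and $|\supp f|\le e^{-k}|A|$.
\end{enumerate}
\end{lemma}
\begin{proof}
First give $G[S]$ the conductances $\kappa_{uv}=\psi_u\psi_v$ and the masses $\mu_v=\psi_v^2+\sum_u\kappa_{uv}$. We have $\sum_u\kappa_{uv}\le\Delta\psi_v^2-\psi_v(L\psi)_v$, so \eqref{eq:ground} gives
\begin{align}\label{eq:degree}
\|f\|_\mu^2\le(\Delta+1)\|\psi f\|^2+\En_\psi(f).
\end{align}
Let $\alpha'=\alpha/(2\Delta+3)$. For $k\ge6$, a set of at most $e^{-k}|A|$ vertices carries at most a fraction $16e^{-k}\le e^{-k/2}$ of the mass of $G_\psi$. Combining \eqref{eq:degree} with $\Lambda(G_\psi)\ge\alpha$, we obtain
\begin{align}\label{eq:mu}
\En_\psi(f)\ge\alpha'\Var_\mu(f)\ \text{ for all }f,\qquad\En_\psi(f)\ge\alpha'k\|f\|_\mu^2\ \text{ for $f$ as in (iii)}.
\end{align}

Let $\delta=\mu(A)/\mu(S)$ and $a=1_A+\delta$. Taking $f=1$ in \eqref{eq:degree} and using Lemma \ref{lem:core}, we see that $\delta=\Omega(\sigma)$. Hence $w=\log(3/\delta)=O(\ell)$. For integers $0\le j\le\log_2\log n$, let $\beta_j=2^j\alpha'/(4w)\le1$. Let $g_j$ be the function given by Lemma \ref{lem:hardy} for the weights $\mu,\kappa$ and $\beta=\beta_j$. Define
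\begin{align*}
\omega_v=\mu_v\Big(a_v+\sum_jg_j(v)\Big),\qquad c_{uv}=\kappa_{uv}\sum_j\big(g_j(u)+g_j(v)\big).
\end{align*}
The equation for $g_j$ implies $\sum_u\kappa_{uv}g_j(u)\le2\mu_vg_j(v)$, so $\sum_uc_{uv}\le3\omega_v$. The rest of (i) follows from $\psi_v^2\le\mu_v\le\Delta+1$, $\delta\le g_j\le2$ and $\sum_v\mu_vg_j(v)=2\mu(A)$.

In the notation of Lemma \ref{lem:hardy}, $\|f\|_*^2=X+\sum_jY_j$ and $\En_*(f)=\sum_jD_j$. Let $f$ be as in (iii), and choose $i$ with $2^i\le k<2^{i+1}$. For $j\le i$, applying \eqref{eq:mu} to $\sqrt{g_j}f$ gives
\begin{align*}
\alpha'kY_j\le\En_\psi(\sqrt{g_j}f)\le10w^2D_j+\tfrac12\alpha'kY_j,
\end{align*}
so $Y_j\lesssim D_j/(\alpha'k)$. The other two inequalities of Lemma \ref{lem:hardy} now give
\begin{align*}
X\le2Y_i+\frac{8wD_i}{\beta_i}\lesssim\frac{D_i}{\alpha'k},\qquad Y_j\le2X+\frac{4wD_j}{\beta_j}\lesssim\frac{D_i+D_j}{\alpha'k}\quad(j>i).
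\end{align*}
Summing proves (iii), because $1/\alpha'\lesssim\log n$. For (ii), subtract a constant from $f$ so that $\sqrt{g_0}f$ has $\mu$-mean zero. The same computation then applies with $k=1$ and $i=0$, using the first inequality of \eqref{eq:mu}.
\end{proof}

\subsection{Replacing weights by paths}
Let $b=\ell^4$. We need a simple fact about trees.

\begin{fact}\label{fact:tree}
Suppose that a tree has maximum degree at most $\Delta$, vertex weights at most $b$, and total weight at least $b$. Then it can be partitioned into subtrees with weights in $[b,(\Delta+2)b]$. To see this, root the tree and repeatedly remove a lowest rooted subtree of weight at least $b$. Merge what remains into an adjacent piece.
\end{fact}

\begin{lemma}\label{lem:groups}
The set $S$ can be partitioned into \textbf{groups}, each having $\omega$-mass in $[b,(\Delta+2)b]$ and each spanned by a tree in $G$ of diameter $O(\ell^2)$.
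\end{lemma}
\begin{proof}
Let $U\subseteq S$ with $0<|U|\le N$, and let $U'$ be the set of its neighbors in $S\setminus U$. By \eqref{eq:ground}, \eqref{eq:small} and $L\psi\le\eta\psi$,
\begin{align*}
(\theta-\eta)\|\psi1_U\|^2\le\En_\psi(1_U)\le\Delta\|\psi1_U\|\,\|\psi1_{U'}\|.
\end{align*}
So the $\psi^2$-mass of a ball in $G[S]$ grows by a factor of at least $1+(\theta/2\Delta)^2$ at each step, until the ball has more than $N$ vertices. Recall that $e^{-O(\ell^2)}\le\psi\le1$ and $\omega\ge e^{-O(\ell^2)}$ on $S$, and that $\log N$ is much larger than $\ell^2$. Hence there is $r=O(\ell^2)$ such that every ball of radius $r$ has $\omega$-mass at least $b$.

Choose a maximal set of vertices at pairwise distance greater than $2r$ in $G[S]$, and grow a breadth first forest from it. Each tree has depth at most $2r$ and contains the ball of radius $r$ around its root. Now apply Fact \ref{fact:tree}.
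\end{proof}

Choose a \textbf{center} in each group. Contract the groups, adding up the conductances $c$, to obtain a graph $H$. Its weighted degrees are $O(b)$. Let $H'$ be the oriented sparsifier of $H$ from Lemma \ref{lem:sparse}. Its weighted degrees are also $O(b)$. Separately, use Fact \ref{fact:tree} to partition the components of $G[A]$ into connected \textbf{blocks} of between $b$ and $(\Delta+2)b$ vertices, and choose a representative in each block. We select two kinds of paths, all of length $O(\ell^2)$.
\begin{itemize}
\item For each edge $xy$ of $H'$, join the centers of the groups $x$ and $y$, using their two trees and one edge of $G$ between them.
\item Join each representative to the center of its group, using the tree of that group.
\end{itemize}
Let $T$ consist of $A$, the centers, and the vertices of these paths.

\subsection{Bounding the logarithmic gap}
\begin{proof}[Proof of Theorem \ref{thm:one}]
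There are $O(\ell|A|/b)$ groups, blocks and edges of $H'$. Therefore $|T\setminus A|=O(|A|/\ell)$. This gives $|T|\le2|A|$ and $h(T)\le\eps/2+O(1/\ell)\le\eps$.

Given $f\in\RR^T$, let $\bar f\in\RR^S$ be constant on each group, with the value that $f$ takes at its center. We claim that
\begin{align}\label{eq:compare}
\En_*(\bar f)\lesssim\En_T(f),\qquad\sum_{v\in T}f_v^2\lesssim\|\bar f\|_*^2+\En_T(f).
\end{align}
For the first inequality, note that $\En_*(\bar f)$ is the energy in $H$ of the values at the centers, and so is at most twice their energy in $H'$. Apply Cauchy--Schwarz along the path of each edge of $H'$. An edge of $G$ with an endpoint in the group $x$ is used only by edges of $H'$ incident to $x$, and these have total conductance $O(b)$. This proves the first inequality.

For the second, we cover $T$ by connected sets $K_x$, one for each group $x$. Put into $K_x$ the center of $x$, and every block whose representative lies in $x$, together with the path of that representative. There are $O(b)$ such blocks, because $\omega\ge1/16$ on $A$. Next, order the edges of $H'$. For each edge directed from $x$ to $y$, add to $K_x$ an initial segment of its path. The segment starts at the center of $x$. It stops just before the first vertex of $y$ that is the center of $y$ or lies on the path of an earlier edge directed into $y$.

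Two paths heading to the center of $y$ within its tree coincide once they meet. So the sets $K_x$ cover $T$. A vertex of the group $y$ can lie in $K_y$, in one other set through a block, and in one other set through a segment. Hence each vertex lies in at most three of the sets. Since $H'$ has bounded out-degree, $|K_x|\lesssim1$. If $z$ is the center of $x$, then
\begin{align*}
\sum_{v\in K_x}f_v^2\le2|K_x|f_z^2+2|K_x|^2\En_{K_x}(f).
\end{align*}
Every group has $\omega$-mass at least $1$, so summing over $x$ completes the proof of \eqref{eq:compare}.

Applying \eqref{eq:compare} to $f$ minus a constant, Lemma \ref{lem:halo}(ii) gives $\Var_T(f)\lesssim\log n\cdot\En_T(f)$. Now let $f$ be supported on $U\subset T$, where $0<|U|\le|T|/2$, and put $k=\log(|T|/|U|)\le\log n$. We must show that $\|f\|^2\lesssim\frac{\log n}{k}\En_T(f)$. Each group has at most $e^{O(\ell^2)}$ vertices, so $|\supp\bar f|\le e^{O(\ell^2)-k}|A|$. If $k$ exceeds a suitable constant times $\ell^2$, this is at most $e^{-k/2}|A|$, and the bound follows from \eqref{eq:compare} and Lemma \ref{lem:halo}(iii). Otherwise $k\lesssim1$, and it follows from $\|f\|^2\le2\Var_T(f)$.
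\end{proof}

Our first theorem is a corollary.
\begin{theorem}\label{thm:main}
Fix $\eps>0$ and $\Delta$. Every unweighted graph with at most $n$ vertices and maximum degree at most $\Delta$ has a vertex partition, with at most $\eps|V|$ edges between parts, such that the subgraph induced by each part satisfies
\begin{align*}
\Lambda^{-1},\ \tau=O\left(\log n\,(\log\log n)^C\right).
\end{align*}
\end{theorem}
\begin{proof}
For bounded $n$, take the connected components. Otherwise remove the set $T$ of Theorem \ref{thm:one}, which cuts at most $\eps|T|$ edges, and repeat on the remaining graph. The bound on $\tau$ follows from \eqref{eq:mix}.
\end{proof}

\section{The decomposition problem on general graphs}\label{sec:general}
\subsection{Unweighted graphs of arbitrary degree}
There are absolute constants $D_0,h_0>0$ such that on any number of vertices there is a graph with degrees at most $D_0$ and $\Phi\ge h_0$. Given a simple graph $G$, form a graph $G^\diamond$ with vertex set $E$ by placing such an expander on the set of edges at each vertex of $G$. The degrees of $G^\diamond$ are at most $2D_0$.

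\begin{theorem}
Fix $\eps>0$. The edges of every simple graph on at most $n$ vertices can be partitioned into subgraphs $H_i$ that satisfy $\Lambda^{-1},\tau=O(\log n\,(\log\log n)^C)$, where the masses in $H_i$ are its own degrees. Each nonisolated vertex has a home $H_i$, and all but $\eps|E|$ edges belong to the home of both their endpoints.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:main} to $G^\diamond$ with parameter $\eps h_0/2$, and let $H_i$ be formed by the edges in the $i$th part $E_i$. Let the home of $v$ be a part containing the most edges at $v$. Any other part contains at most half of them. So the number of edges at $v$ outside its home is at most $2/h_0$ times the number of cut edges in the expander at $v$. Summing over $v$ gives at most $\eps|E|$.

For a function $f$ on the vertices of $H_i$, define $\hat f(uv)=(f_u+f_v)/2$ on $E_i$. Then
\begin{align*}
\En_{G^\diamond[E_i]}(\hat f)\le D_0\,\En_{H_i}(f),\qquad\|f\|_{H_i}^2=2\|\hat f\|^2+\tfrac12\En_{H_i}(f).
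\end{align*}
If $\supp f$ carries a fraction $p$ of the mass of $H_i$, then $|\supp\hat f|\le2p|E_i|$. For $p\le1/4$, the required bound on the Dirichlet eigenvalue therefore follows from the one in $G^\diamond[E_i]$. The two relations also transfer the bound on $\lambda_2$, which handles $1/4<p\le1/2$ by Fact \ref{fact:basic}. Finally, apply \eqref{eq:mix}.
\end{proof}

\subsection{Thin and expanding sets in weighted graphs}
For the rest of this section, $G$ is a weighted graph on at most $n$ vertices with $d_v\le\mu_v$ for all $v$, and all constants are absolute. Let $\theta>0$, and put $t=\log n/\theta^2$ and $\delta=1/5000$.

\begin{definition}
A set $T$ is \textbf{expanding} if $\Var_T(f)\le C_1t\,\En_T(f)$ for all $f$, where $C_1$ is a large constant. It is \textbf{thin} in $G$ if $\|f1_T\|^2\le(4t\En(f)+\delta\|f\|^2)/\log n$ for all $f$.
\end{definition}
A set that is thin in an induced subgraph of $G$ is thin in $G$.

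\begin{lemma}\label{lem:thin}
There is a nonempty set $T$ with $h(T)\le2\theta$ that is expanding or thin.
\end{lemma}
\begin{proof}
Let $S$ have the least mass among nonempty sets with $h(S)\le\theta$. Such sets exist because $h(V)=0$. Apply Lemma \ref{lem:classical} with $k=\lceil\log_2(4\log n/\delta)\rceil$ and $\zeta=\theta/k$. If $\Phi(G[T])\ge\zeta/2$, then $T$ is expanding by Fact \ref{fact:basic}, since $k^2=O(\log n)$.

Otherwise $\mu(T)/\mu(S)\le\delta/(2\log n)$. Given $f\ne0$, let $y=\|f\|/\sqrt{\mu(S)}$. The set $\{|f|>y\}$ has mass less than $\mu(S)$, so all its nonempty subsets have $h>\theta$. Hence $\|(|f|-y)_+\|^2\le2\En(f)/\theta^2$. It follows that $\|f1_T\|^2\le4\En(f)/\theta^2+2y^2\mu(T)$, so $T$ is thin.
\end{proof}

\begin{lemma}\label{lem:sample}
Suppose that no nonempty expanding set has $h\le20\theta$. Then there are disjoint sets $T_j$ of total mass at least $\mu(V)/4$, with $\kappa(\bigcup_j\partial T_j)\le50\theta\mu(V)$, such that for all $f$,
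\begin{align}\label{eq:additive}
\sum_j\Var_{T_j}(f)\le40t\,\En(f)+10\delta\|f\|^2.
\end{align}
\end{lemma}
\begin{proof}
The entropy $-\sum_{u,x}\mu_up_s(u,x)\log p_s(u,x)$ of the heat kernel lies in $[0,\mu(V)\log n]$. So at some time $s\in(0,t)$ its derivative is at most $\theta^2\mu(V)$. Write $p=p_s$. By Pinsker's inequality, this derivative is
\begin{align*}
\sum_{uv\in E}\kappa_{uv}\sum_x\big(p(u,x)-p(v,x)\big)\log\frac{p(u,x)}{p(v,x)}\ge\sum_{uv\in E}\kappa_{uv}\|p(u,\cdot)-p(v,\cdot)\|_1^2.
\end{align*}
For each $x$, consider the nonempty level sets $S=\{u:p(u,x)>y\}$ with $y\in(0,1)$. Give each a weight $q_S\le1$, equal to the length of the interval of values $y$ that produce it. In the resulting indexed family, the sets containing any given vertex have total weight $1$. Moreover,
\begin{align*}
\sum_Sq_S\,\kappa(\partial S)&=\sum_{uv\in E}\kappa_{uv}\|p(u,\cdot)-p(v,\cdot)\|_1\le\theta\mu(V),\\
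\sum_Sq_S\Var_S(f)&\le\sum_{u,x}\mu_up(u,x)(f_u-f_x)^2\le2t\,\En(f).
\end{align*}
The first line uses Cauchy--Schwarz, and the second uses $1-e^{-s\lambda}\le t\lambda$.

Partition each $S$ by applying Lemma \ref{lem:thin} to $G[S]$, removing the set found, and repeating. Give each part $T$ the weight $q_T=q_S$. Then $\sum q_T\kappa(\partial T)\le5\theta\mu(V)$ and $\sum q_T\Var_T\le2t\En$. Discard the parts with $h(T)>20\theta$. The remaining parts satisfy $\sum q_T\mu(T)\ge\frac34\mu(V)$. By hypothesis they are not expanding, so they are thin.

Select each remaining part independently with probability $q_T$. The expected mass covered is at least $\frac34(1-1/e)\mu(V)$, so with probability at least $0.29$ the mass covered is at least $\mu(V)/4$. With probability at least $0.9$, the selected parts have total boundary at most $50\theta\mu(V)$.

Let $\mathcal B$ be the positive definite form $4t\En+\delta\|\cdot\|^2$. Each form $\Var_T$ is at most $\mathcal B/\log n$, and the sum of the selected forms has expectation at most $\mathcal B$. By the matrix Chernoff bound \cite{Tropp}, this sum is at most $10\mathcal B$ except with probability at most $n(e/10)^{10\log n}<0.1$. Fix an outcome in which all three events occur, and assign each covered vertex to the first selected part that contains it. This increases no variance and creates no new boundary edge.
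\end{proof}

\subsection{Bounding the variance}
It remains to remove the additive term in \eqref{eq:additive}.

\begin{lemma}\label{lem:trim}
The sets of Lemma \ref{lem:sample} have subsets $T_j'$ of total mass at least $\mu(V)/5$, with $\kappa(\bigcup_j\partial T'_j)\le51\theta\mu(V)$ and $\sum_j\Var_{T'_j}\le O(t)\,\En$.
\end{lemma}
\begin{proof}
For ordered pairs $u,v$ in the same set $T_j$, let $W_{uv}=\mu_u\mu_v/\mu(T_j)$. Then $\sum_j\Var_{T_j}(f)=\frac12\sum W_{uv}(f_u-f_v)^2$. Let $F$ map $V$ to a Euclidean space, and let $\xi$ be a standard Gaussian vector in that space. Apply \eqref{eq:additive} to $\cos\langle\xi,F\rangle$ and $\sin\langle\xi,F\rangle$, add, and take expectations. Since $\frac13\min(1,z)\le1-e^{-z/2}\le z/2$ for $z\ge0$, we get
\begin{align*}
\sum W_{uv}\min(1,|F_u-F_v|^2)\le120t\,\En(F)+30\delta\mu(V).
\end{align*}
So for each $F$ there are numbers $y_{uv}\in[0,1]$ with
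\begin{align*}
\sum W_{uv}(1-y_{uv})+\sum W_{uv}y_{uv}|F_u-F_v|^2-120t\,\En(F)\le30\delta\mu(V).
\end{align*}
The left side is affine in $y$ and in the Gram matrix of $F$. By the minimax theorem, a single $y$ works for all $F$. Taking $F=0$, and then scaling $F$ to infinity, we find
\begin{align*}
\sum W_{uv}(1-y_{uv})\le30\delta\mu(V),\qquad\sum W_{uv}y_{uv}(f_u-f_v)^2\le120t\,\En(f)\quad\text{for all }f.
\end{align*}

Let $B$ be the set of vertices $u$ with $\sum_vW_{uv}(1-y_{uv})>\mu_u/4$. Then $\mu(B)\le120\delta\mu(V)$. Fix $T=T_j$, and for $u\in T$ let $e_u=\sum_{v\in T}\mu_vy_{uv}(f_u-f_v)^2/\mu(T)$. If $u,u'\in T\setminus B$, then $\sum_{v\in T}\mu_v\min(y_{uv},y_{u'v})\ge\mu(T)/2$. Comparing $f_u$ with $f_{u'}$ through $f_v$ gives $(f_u-f_{u'})^2\le4(e_u+e_{u'})$. Hence
\begin{align}\label{eq:good}
\sum_j\Var_{T_j\setminus B}(f)\le4\sum_u\mu_ue_u\le480t\,\En(f).
\end{align}

Deleting $B$ may cut too many edges. Instead, let $X\subseteq T$ minimize
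\begin{align*}
\kappa(X,T\setminus X)-\theta\mu(X\cap B)+\theta\mu(X\setminus B),
\end{align*}
and put $T'=T\setminus X$. Comparing $X$ with $\emptyset$ gives $\mu(X)\le2\mu(T\cap B)$ and $\kappa(X,T')\le\theta\mu(T\cap B)$. This proves the claims about mass and boundary. Comparing $X$ with $X\cup Y$, for $Y\subseteq T'$, gives $\mu(Y)\le2\mu(Y\setminus B)+\kappa(Y,T'\setminus Y)/\theta$. We integrate this over the level sets of $f^2$ and apply Cauchy--Schwarz:
\begin{align*}
\|f1_{T'}\|^2\le2\|f1_{T\setminus B}\|^2+\theta^{-1}\sqrt{2\En_{T'}(f)}\,\|f1_{T'}\|.
\end{align*}
Thus $\|f1_{T'}\|^2\le4\|f1_{T\setminus B}\|^2+2\theta^{-2}\En_{T'}(f)$. Apply this to $f$ minus the best constant for $T\setminus B$, sum over $j$, and use \eqref{eq:good}.
\end{proof}

\begin{theorem}\label{thm:weak}
For every $\eps>0$ there is a partition $V_1,\dots,V_k$ of $V$, cutting edges of total conductance at most $\eps\mu(V)$, such that $\sum_i\Var_{V_i}(f)\le C\eps^{-2}\log n\cdot\En(f)$ for all $f$.
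\end{theorem}
\begin{proof}
We proceed in phases $i=1,2,\dots$, with $\theta_i=i\eps/1775$. Each phase works in the graph induced by the vertices not yet assigned to a part. First remove expanding sets with $h\le20\theta_i$ in the current graph, for as long as possible, and make them parts. If anything remains, apply Lemmas \ref{lem:sample} and \ref{lem:trim} to it, and make the nonempty sets $T'_j$ parts.

Each phase assigns at least a fifth of the remaining mass, so the process ends. The total conductance cut is at most $\sum_i71\theta_i(4/5)^{i-1}\mu(V)=\eps\mu(V)$. The variances of the parts made in phase $i$ sum to $O(\theta_i^{-2}\log n)\En(f)$, and $\sum_ii^{-2}$ converges.
\end{proof}

\section{Lower bounds}\label{sec:lower}
Both examples come from the hypercube $Q_d$. We use its edge isoperimetric inequality: a subgraph of average degree $a$ has at least $2^a$ vertices.

\begin{theorem}
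There is $\eps>0$ such that, for large $d$, every partition of the $n$-vertex bounded degree graph $Q_d^\diamond$ that cuts at most $\eps n$ edges has a part with $\lambda_2=O(1/\log n)$ and $\tau=\Omega(\log n\log\log n)$.
\end{theorem}
\begin{proof}
Some part $T$ has $|\partial T|\le2\eps|T|$. Let $t_v$ be the number of edges of $T$ at the cube vertex $v$. Let $X=\{v:t_v>d/2\}$ and $\eps'=2\eps/h_0$. The expanders give $\sum_v\min(t_v,d-t_v)\le\eps'|T|$. So $X$ spans at least $(1-\eps')|T|$ edges, and $d|X|\le(2+\eps')|T|$. Hence $|X|\ge2^{(1-2\eps')d}$ and $|T|\ge d|X|/3$.

Let $x(e)\in\{\pm1\}^d$ be an endpoint of $e$, so that $\En_T(x)\le8D_0|T|$. Put $K=64D_0$, and suppose that $Q_d^\diamond[T]$ has at most $d/2$ eigenvalues below $K/d$. Project each coordinate of $x$ onto the span of their eigenvectors. The resulting map $x'$ takes values in a subspace of $\RR^d$ of dimension at most $d/2$, and $\|x-x'\|^2\le d|T|/8$. So at least $|T|/(2d)\ge|X|/6$ cube vertices lie within $\sqrt d/2$ of this subspace. But a random cube vertex has mean squared distance at least $d/2$ from it. By Talagrand's inequality for convex Lipschitz functions \cite{Talagrand}, only an $e^{-\Omega(d)}$ fraction of the vertices are that close. For small $\eps$ this is a contradiction.

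Thus more than $d/2$ eigenvalues lie below $K/d$. In particular $\lambda_2\le K/d$, and the trace of $p_t$ is at least $\frac d2e^{-Kt/d}$. At the mixing time the trace is at most $3/2$, so $\tau\ge\frac dK\log\frac d3$.
\end{proof}

\begin{theorem}
Let $d$ be large and let $1\le q\le2^d$. Replace each edge of $Q_d$ by a path of $q$ edges, and take the degrees as masses. For $\eps=1/(4q)$, the factor $\eps^{-2}\log n$ in Theorem \ref{thm:weak} is optimal on this graph up to a constant.
\end{theorem}
\begin{proof}
There are $P=d2^{d-1}$ paths and $\mu(V)=2qP$, so at least $P/2$ paths are uncut. Call a part rich if it contains at least $d/8$ uncut paths for each of its cube vertices, and at least one cube vertex. The rich parts contain at least $P/4$ uncut paths in total. Each rich part has at least $2^{d/4}$ cube vertices, and hence at least $d2^{d/4}/8$ uncut paths.

Let $x$ embed the graph linearly along the edges of $[0,1]^d$, so that $\En(x)=P/q$. For a small constant $c$, a Euclidean ball of radius $c\sqrt d$ meets at most $d2^{d/5}$ paths. So in each rich part, at least half of the uncut paths stay at distance at least $c\sqrt d$ from the mean of $x$ on that part. Summing over the coordinates of $x$, we get $\sum_i\Var_{V_i}(x)=\Omega(dqP)=\Omega(dq^2)\,\En(x)$. Finally, $dq^2=\Theta(\eps^{-2}\log n)$.
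\end{proof}

\end{document}
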